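\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\newcommand{\bN}{\mathbb{N}}

\title{A short proof of vertex-isoperimetric stability\\ in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Przykucki and Roberts proved that, for slowly growing $k$, a set of $\binom nk$ vertices of the hypercube with a nearly minimal neighbourhood lies almost entirely on one Hamming sphere of radius $k$. We give a short, self-contained proof of a stronger statement, using neither Harper's Theorem nor the Kruskal--Katona Theorem.
\end{abstract}

\section{Introduction}\label{sec:intro}

The vertices of the hypercube $Q_n$ are the subsets of $[n]=\{1,\ldots,n\}$, and $x,y$ are adjacent when $|x\triangle y|=1$. We call $\Gamma^r(w)=\{x:|x\triangle w|=r\}$ the \emph{sphere} of radius $r$ about $w$. The \emph{neighbourhood} $\Gamma(A)$ of a set $A\subseteq V(Q_n)$ consists of all vertices with a neighbour in $A$; it may intersect $A$.

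A classical theorem of Harper \cite{Harper} shows that a Hamming ball minimises $|A\cup\Gamma(A)|$ among sets of its size. When $k$ is small, nearly all of a ball of radius $k$ lies on its outer sphere, which has $\binom nk$ vertices and roughly $\binom n{k+1}$ neighbours. Przykucki and Roberts \cite{PR} showed that every set with these two properties is close to a sphere.

\begin{thm}[\cite{PR}]\label{thm:PR}
For all $\rho,\kappa>0$ there are $n_0\in\bN$ and $\delta>0$ with the following property. Suppose that $n\ge n_0$, and that $k=k(n)\in\bN$ and $p=p(n)\ge\rho$ satisfy $k\le\frac{\log n}{3\log\log n}$, $k/p\le\kappa$ and $pk^3/n\le\delta$. If $A\subseteq V(Q_n)$ has $|A|=\binom nk$ and $|\Gamma(A)|\le\binom n{k+1}+\binom nk p$, then some vertex $w$ satisfies
\begin{equation}\label{eq:PR}
 |\Gamma^k(w)\cap A|\ge\binom nk-C\binom n{k-1}pk,
\end{equation}
where $C=24+33/\rho+32\kappa$.
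\end{thm}

We obtain Theorem \ref{thm:PR} from the following inequality.

\begin{thm}\label{thm:main}
Let $1\le k\le n$ be integers such that
\begin{equation}\label{eq:range}
 \binom nk<\left(\frac{n}{400k^3}\right)^{k+1}.
\end{equation}
Then for every $A\subseteq V(Q_n)$ with $|A|=\binom nk$ there is a vertex $w$ such that
\[
 |\Gamma(A)|\ge\binom n{k+1}+\frac{n}{5k^2}\,|A\setminus\Gamma^k(w)|.
\]
\end{thm}

This gives \eqref{eq:PR} with $C=5$ and an absolute constant $n_0$, for every $p\ge 0$. In particular, the conditions involving $\rho$, $\kappa$ and $\delta$ can be dropped.

Concerning sharpness, an example in \cite{PR} has about $\binom n{k-1}p$ vertices off the sphere, and Przykucki and Roberts suggest that the further factor $k$ in \eqref{eq:PR} is unnecessary when $k$ is not too large. Our argument removes that factor under an upper bound on $p$.

\begin{cor}\label{cor:sharp}
Let $n$, $k$ and $A$ be as in Theorem \ref{thm:main}. If $|\Gamma(A)|\le\binom n{k+1}+\binom nk p$ and $p\le n/(5k^22^k)$, then $|A\setminus\Gamma^k(w)|\le5\binom n{k-1}p$ for some vertex $w$.
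\end{cor}

For $k$ as in Theorem \ref{thm:PR} we have $5k^22^k=n^{o(1)}$, so the corollary covers $p\le n^{1-\eta}$ for any fixed $\eta>0$ and large $n$.

The proof in \cite{PR} uses Harper's Theorem and the Kruskal--Katona Theorem to show that a pruned copy of $A$ concentrates on a sphere about each of its own vertices. It then compares these spheres, finds a centre between two vertices at distance $2k$, and improves the resulting estimate. From that proof we keep three ideas: discarding sets with many unique neighbours, comparing spheres whose radii differ by two, and counting the neighbours of the parts of $A$ on and off a sphere separately.

The difference is that we never have to show that a set concentrates. We prove only that a small set has \emph{some} non-empty subset which lies on a sphere of radius at most $k$ and has hardly more neighbours per vertex than the whole set. We apply this just once, to the part of $A$ that misses the best sphere. To find the subset we borrow two standard devices. One is to minimise an expansion ratio, as in Petridis's proof of Pl\"unnecke's inequality \cite{Petridis}. The other is to pass to a link of maximum weighted size, as in the work on spread families by Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and by Kupavskii and Zakharov \cite{KZ}.

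Theorem \ref{thm:PR} was motivated by shotgun reconstruction in the hypercube \cite{PRS}. For stability in the edge-isoperimetric problem, see Ellis \cite{Ellis} and Ellis, Keller and Lifshitz \cite{EKL}.

Section \ref{sec:prelim} contains two shadow estimates and a pruning lemma. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and deduce Theorem \ref{thm:PR} and Corollary \ref{cor:sharp}.

Independently of \cite{PR}, Keevash and Long \cite{KL} proved stability results for Harper's Theorem by analysing compressions. Their results apply to sets of all sizes, but require the boundary to be closer to the minimum than Theorem \ref{thm:PR} does.

\section{Preliminaries}\label{sec:prelim}

The map $x\mapsto x\triangle w$ is an automorphism of $Q_n$ taking $\Gamma^r(w)$ to the \emph{layer} $[n]^{(r)}$ of $r$-element sets, so we may move the centre of any one sphere to $\emptyset$. A family $F\subseteq[n]^{(r)}$ has \emph{density} $|F|/\binom nr$. Its \emph{shadow} is $\partial F=\Gamma(F)\cap[n]^{(r-1)}$ and its \emph{upper shadow} is $\partial^+F=\Gamma(F)\cap[n]^{(r+1)}$. Clearly $|\partial F|\le r|F|$. Counting the edges between $F$ and $\partial^+F$ gives the local LYM inequality
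\begin{equation}\label{eq:LYM}
 |\partial^+F|\ge\frac{n-r}{r+1}\,|F|.
\end{equation}

We need a small gain over \eqref{eq:LYM} when the density is at most $1/2$. The next lemma is due to Bollob\'as and Thomason \cite{BT}. For completeness we include a direct proof, adapted from Keevash's proof \cite{Keevash} of Lov\'asz's form of the Kruskal--Katona Theorem.

\begin{lem}\label{lem:shadow}
Let $1\le r<n$, and let $F\subseteq[n]^{(r)}$ have density $\alpha$. Then $\partial^+F$ has density at least $1-(1-\alpha)^{1+1/r}$. Consequently,
\begin{equation}\label{eq:gain}
 |\partial^+F|\ge\frac{n-r}{r+1}\left(1+\frac{1-\alpha}{r}\right)|F|.
\end{equation}
\end{lem}

\begin{proof}
We show by induction on $r\ge0$, for all $n>r$, that if $\emptyset\ne H\subseteq[n]^{(r+1)}$ and $\partial H\subseteq G\subseteq[n]^{(r)}$, then the densities $h$ of $H$ and $g$ of $G$ satisfy $h^r\le g^{r+1}$. For $r=0$ both sides equal $1$.

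Let $r\ge1$. For $i\in[n]$ put $H_i=\{y\setminus\{i\}:i\in y\in H\}$ and $G_i=\{x\setminus\{i\}:i\in x\in G\}$, and let $h_i$ and $g_i$ be their densities on the ground set $[n]\setminus\{i\}$. The averages of $h_i$ and $g_i$ over $i$ are $h$ and $g$. Suppose that $h_i>0$. Since $\partial H_i\subseteq G_i$, induction gives $g_i\ge h_i^{1-1/r}\ge h_i$. So $G$ contains at least a proportion $h_i$ of the $r$-sets containing $i$. As $H_i\subseteq G$, the same is true of the $r$-sets avoiding $i$, and hence $g\ge h_i$. Therefore
\[
 h_i=h_i^{1-1/r}h_i^{1/r}\le g_i\,g^{1/r}.
\]
This bound also holds if $h_i=0$, and averaging over $i$ gives $h\le g^{1+1/r}$, as required.

Taking $G=[n]^{(r)}\setminus F$ and $H=[n]^{(r+1)}\setminus\partial^+F$ proves the first assertion, which is trivial if $H$ is empty. Then \eqref{eq:gain} follows from Bernoulli's inequality $(1-\alpha)^{1/r}\le1-\alpha/r$.
\end{proof}

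Define the \emph{expansion} of a non-empty set $S\subseteq V(Q_n)$ to be $\phi(S)=|\Gamma(S)|/|S|$. The pruning lemma lets us bound the expansion of a subset by counting only the neighbours that it shares with the remaining vertices.

\begin{lem}\label{lem:prune}
Every non-empty $S\subseteq V(Q_n)$ has a non-empty subset $B$ such that, for all non-empty $F\subseteq B$,
\[
 \phi(F)\le\phi(S)+\frac{|\Gamma(F)\cap\Gamma(B\setminus F)|}{|F|}.
\]
\end{lem}

\begin{proof}
Let $B$ minimise $\phi$ among the non-empty subsets of $S$. Then $|\Gamma(B\setminus F)|\ge\phi(B)|B\setminus F|$, and so
\[
 |\Gamma(F)|-|\Gamma(F)\cap\Gamma(B\setminus F)|=|\Gamma(B)|-|\Gamma(B\setminus F)|\le\phi(B)|F|\le\phi(S)|F|.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $R$ be the part of $A$ lying off the sphere of radius $k$ that contains the most vertices of $A$. In two steps, each increasing the expansion only slightly, we pass from $R$ to a subset of a sphere of radius at most $k$. This subset cannot occupy more than half of a sphere of radius $k$, so it has large expansion. Hence $R$ has large expansion too, and each of its vertices adds to the excess of $|\Gamma(A)|$ over $\binom n{k+1}$.

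\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
 L=\frac{n}{400k^3}\qquad\text{and}\qquad\lambda=\frac{n-k}{k+1}.
\]
Then $\lambda\binom nk=\binom n{k+1}$, and \eqref{eq:range} says that $|A|<L^{k+1}$; in particular $L>1$. The two steps are the following claims, whose proofs we postpone.

\begin{claim}\label{claim:layer}
Every non-empty $S\subseteq A$ has a non-empty subset $F$ which lies on a sphere of radius at most $2k$ and satisfies $\phi(F)\le\phi(S)+6kL$.
\end{claim}

\begin{claim}\label{claim:link}
Every non-empty $S\subseteq A$ lying on a sphere of radius at most $2k$ has a non-empty subset $F$ which lies on a sphere of radius at most $k$ and satisfies $\phi(F)\le\phi(S)+4kL$.
\end{claim}

Choose $w$ to maximise $|A\cap\Gamma^k(w)|$, and let $R=A\setminus\Gamma^k(w)$. For every vertex $u$ we have
\begin{equation}\label{eq:half}
 |R\cap\Gamma^k(u)|\le\min\{|R|,|A\setminus R|\}\le\frac12\binom nk.
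\end{equation}

Suppose that $R\neq\emptyset$. Applying the two claims in turn, we find a vertex $u$, a radius $r\le k$ and a non-empty $F\subseteq R\cap\Gamma^r(u)$ with $\phi(F)\le\phi(R)+10kL$. If $r<k$, then \eqref{eq:LYM} gives $\phi(F)\ge(n-k)/k=\lambda(1+\frac1k)$. If $r=k$, then \eqref{eq:gain} and \eqref{eq:half} give $\phi(F)\ge\lambda(1+\frac1{2k})$. Since $\frac{\lambda}{2k}\ge\frac{n-k}{4k^2}\ge100kL-1$, in both cases
\begin{equation}\label{eq:R}
 \phi(R)\ge\lambda+90kL-1\ge\lambda+80kL+(k+2)=\lambda+\frac{n}{5k^2}+(k+2).
\end{equation}

We may assume that $w=\emptyset$. As $R$ contains no $k$-sets, a neighbour of $R$ in $[n]^{(k+1)}$ lies in the shadow of $R\cap[n]^{(k+2)}$, so there are at most $(k+2)|R|$ of these. All other neighbours of $R$ lie outside $\partial^+(A\setminus R)$. Thus \eqref{eq:R} gives
\begin{equation}\label{eq:split}
 |\Gamma(A)|\ge|\partial^+(A\setminus R)|+\left(\lambda+\frac{n}{5k^2}\right)|R|,
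\end{equation}
which is also true when $R=\emptyset$. Finally, $|\partial^+(A\setminus R)|\ge\lambda|A\setminus R|$ by \eqref{eq:LYM}, so the right-hand side is at least $\binom n{k+1}+\frac{n}{5k^2}|R|$.
\end{proof}

It remains to prove the claims. In both proofs $B\subseteq S$ is the set given by Lemma \ref{lem:prune}, so that $|B|<L^{k+1}$. Our task is to choose $F\subseteq B$ sharing few neighbours with $B\setminus F$.

\begin{proof}[Proof of Claim \ref{claim:layer}]
We may assume that $\emptyset\in B$. For $j\ge0$ let $B_j=\{x\in B:|x|=2j\}$. Choose $j$ to maximise $|B_j|L^{-j}$, and put $F=B_j$. Comparison with $B_0=\{\emptyset\}$ gives $|F|\ge L^j$, so $F$ is non-empty and $j\le k$. Comparison with $B_{j+1}$ gives $|B_{j+1}|\le L|F|$.

A common neighbour of $F$ and $B\setminus F$ has size $2j-1$ or $2j+1$. In the first case it lies in $\partial F$, and in the second it lies in $\partial B_{j+1}$. Hence
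\[
 |\Gamma(F)\cap\Gamma(B\setminus F)|\le2j|F|+(2j+2)L|F|\le6kL|F|,
\]
and the claim follows from Lemma \ref{lem:prune}.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:link}]
We may assume that $S\subseteq[n]^{(\ell)}$, where $\ell\le2k$. For $u\subseteq[n]$ let $B(u)=\{x\in B:u\subseteq x\}$. Choose $u$ to maximise $|B(u)|L^{|u|}$, and put $F=B(u)$ and $r=\ell-|u|$. Comparison with $B(x)=\{x\}$, for any $x\in B$, gives $|F|\ge L^r$. So $F$ is a non-empty subset of $\Gamma^r(u)$, and $r\le k$. Maximality also gives $|B(u\setminus\{i\})|\le L|F|$ for each $i\in u$.

Let $y$ be a common neighbour of $F$ and $B\setminus F$ which is not in $\partial F$. Then $y\in\partial^+F$, so $u\subseteq y$. A neighbour of $y$ in $B\setminus F$ has size $\ell$ and does not contain $u$, so it equals $y\setminus\{i\}$ for some $i\in u$, and it belongs to $B(u\setminus\{i\})$. Since $i$ and this neighbour determine $y$, we obtain
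\[
 |\Gamma(F)\cap\Gamma(B\setminus F)|\le|\partial F|+\sum_{i\in u}|B(u\setminus\{i\})|\le\ell|F|+\ell L|F|\le4kL|F|.
\]
Again the claim follows from Lemma \ref{lem:prune}.
\end{proof}

We finish by deducing the other two results.

\begin{proof}[Proof of Theorem \ref{thm:PR}]
The bound $k\le\frac{\log n}{3\log\log n}$ gives $(\log n)^{2k}\le n^{2/3}$, and also $400ek^2\le(\log n)^2$ for large $n$. Using $\binom nk\le(en/k)^k$, for $n$ larger than an absolute constant we have
\[
 \binom nk\left(\frac{400k^3}{n}\right)^{k+1}\le(400ek^2)^k\,\frac{400k^3}{n}\le\frac{400k^3}{n^{1/3}}<1.
\]
So \eqref{eq:range} holds, and Theorem \ref{thm:main} gives a vertex $w$ with
\[
 |A\setminus\Gamma^k(w)|\le\frac{5k^2}{n}\binom nk p\le5\binom n{k-1}pk.
\]
As $C\ge5$, this proves \eqref{eq:PR}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Keep the notation of the proof of Theorem \ref{thm:main}, and write $|R|=\varepsilon\binom nk$. That proof shows that $\varepsilon\le5pk^2/n\le2^{-k}$. By Lemma \ref{lem:shadow},
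\[
 |\partial^+(A\setminus R)|\ge\left(1-\varepsilon^{1+1/k}\right)\binom n{k+1}\ge\binom n{k+1}-\frac\lambda2|R|.
\]
Substituting this into \eqref{eq:split} gives $\binom nk p\ge\frac\lambda2|R|$. Since $n>400k^3$, we conclude that
\[
 |R|\le2\cdot\frac{k+1}{k}\cdot\frac{n-k+1}{n-k}\binom n{k-1}p\le5\binom n{k-1}p.\qedhere
\]
\end{proof}

\end{document}
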